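\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\title{Determination and instability of singularities for Schr\"odinger equations with super-quadratic potential}
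\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, in terms of the initial data and the classical flow, for a point to lie in the wave front set of a solution to a Schr\"odinger equation with a super-quadratic polynomial potential. The degree is arbitrary. The result covers every time dependent confining polynomial on the line, and integrable polynomials with arbitrary quadratic coupling in higher dimensions. We also show why polynomials are special. For every growth order larger than two and in every dimension, there are potentials for which any nonzero smooth compactly supported perturbation turns some solution that is smooth at a given time into one that is nowhere smooth. For these potentials, the singular supports of the solutions at one time determine the potential up to a polynomial.
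\end{abstract}

\section{Introduction}
We are concerned with the Cauchy problem
\begin{equation}\label{LS}
\begin{cases}
i\partial_tu+\frac12\triangle u-V(t,x)u=0, &(t,x)\in[0,T]\times\re^n,\\
u(0,x)=u_0(x), & x\in\re^n,
\end{cases}
\end{equation}
where $T>0$ is fixed and the real potential $V$ grows faster than $|x|^2$.

When $V$ is sub-quadratic, K.~Kato and S.~Ito \cite{KI1} determined the wave front set $WF(u(T))$ by testing $u_0$ against wave packets placed on classical trajectories. A fast particle then leaves every bounded set. When $V$ is super-quadratic, the particle comes back, and the number of its returns before time $T$ grows like a power of the energy. We ask whether $WF(u(T))$ can still be read off from $u_0$ and the classical flow. Theorem \ref{th-main} says that it can for a large class of polynomials. Theorem \ref{th-unstable} says that beyond quadratic growth the singularities depend on the non-polynomial part of $V$, even inside a bounded set.

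Let $V$ be a polynomial in $x$ of degree $2k$, $k\ge2$, with coefficients smooth in $t$. For a large parameter $R$ we put
\[
\sigma=R^{-1},\qquad \lambda=R^k,\qquad N=R^{k-1},\qquad h=R^{-k-1}.
\]
A particle of momentum about $\lambda$ moves in a region of size $R$ and oscillates about $N$ times. In the variables $X=x/R$, $\Xi=\xi/\lambda$ its Hamiltonian is $Np$, where
\[
p(t,\sigma,X,\Xi)=\tfrac12|\Xi|^2+\sigma^{2k}V(t,X/\sigma)
\]
is a polynomial in $(\sigma,X,\Xi)$. We fix $\xi_0\in\re^n\setminus\{0\}$ and require that the motion be integrable up to terms of the size of a quadratic potential.

\begin{assumption}\label{ass-V}
There are an open set $\calD\subset\re^n$, symplectic embeddings $\kappa_{t,\sigma}:\tor^n\times\calD\to\re^{2n}$ and real functions $F(t,\sigma,I)$, $G(t,\sigma,\theta,I)$, all smooth in every variable including $(t,\sigma)\in[0,T]\times[0,\sigma_0]$, such that
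\begin{enumerate}
\item[(i)] $(0,\xi_0)$ belongs to the range of $\kappa_{T,0}$;
\item[(ii)] for $\sigma>0$, the time dependent substitution $(X,\Xi)=\kappa_{t,\sigma}(\theta,I)$ transforms Hamilton's equations for $Np$ into those for
\[
K=NF(t,\sigma,I)+N^{-1}G(t,\sigma,\theta,I).
\]
\end{enumerate}
\end{assumption}

By a \emph{block} we mean either a polynomial of degree $2k$ on $\re$, or a polynomial of degree $k$ in $|x|^2$ on $\re^2$. Its coefficients are real and smooth in $t$, and the leading one is positive. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop-ex}
Let $q(t,x)$ be any real polynomial in $x$ of degree at most two with smooth coefficients. Assumption \ref{ass-V} holds for every $T$ in the following cases.
\begin{enumerate}
\item[(a)] $V=\sum_jP_j(t,x^{(j)})+q(t,x)$, where $x=(x^{(1)},\dots,x^{(l)})$, the $P_j$ are blocks, and $\xi_0^{(j)}\ne0$ for all $j$.
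\item[(b)] $V=V_0(x)+q(t,x)$, where $V_0$ is homogeneous of degree $2k$ and $(0,\xi_0)$ lies on a compact regular fibre of $n$ Poisson commuting first integrals of $\frac12|\xi|^2+V_0$.
\end{enumerate}
\end{proposition}

In particular, on the line there is no condition other than positivity of the leading coefficient. The full Hamiltonian need not be integrable: the chain $\sum x_j^4+\sum(x_{j+1}-x_j)^2$ falls under (a).

We now describe the criterion. Let $x$ stay in a bounded set and $\xi$ near $\xi_0$. We denote by $\zeta(s)=(\theta(s),I(s))$ the trajectory of $K$ with
\[
\kappa_{T,\sigma}(\zeta(T))=(x/R,\xi).
\]
This is the classical trajectory that passes through $(x,\lambda\xi)$ at time $T$. Since $\dot I=O(N^{-1})$, it exists on $[0,T]$ for large $R$. The linearized flow along it is described by the quadratic form
\begin{equation}\label{Q}
Q_s(y,\eta)=\tfrac12\,\partial_I^2F\,\eta\cdot\eta+\tfrac12\,\partial_\zeta^2G\,(y,\eta/N)\cdot(y,\eta/N).
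\end{equation}
Its coefficients are evaluated at $(s,\sigma,\zeta(s))$ and are bounded uniformly in $R$. Given $b>0$ and $\varphi\in\calS(\re^n)$, we put $\varphi_R(y)=R^{nb/2}\varphi(R^by)$ and define $\varphi_R^{(s)}$ by
\[
i\partial_s\varphi_R^{(s)}=Q_s^w(y,D)\varphi_R^{(s)},\qquad \varphi_R^{(T)}=\varphi_R .
\]
Here $D=-i\nabla$ and $w$ denotes Weyl quantization.

The wave packet transform of $v\in\calS'(\re^n)$ with a window $g$ is
\[
W_gv(x,\xi)=\int\overline{g(x'-x)}\,v(x')e^{-ix'\cdot\xi}dx'.
\]
We take $g(x)=e^{-N|x|^2/2}$ and integrate $W_gv$ over a classical torus. For $\zeta=(\theta,I)$ and $y\in\re^n$ define $\hat x(y)$, $\hat\xi(y)$ and $S(y)$ by
\[
\bigl(\hat x(y)/R,\hat\xi(y)/\lambda\bigr)=\kappa_{0,\sigma}(\theta+y/R,I),\qquad S(y)=\int_0^y\hat x\cdot d\hat\xi .
\]
The last integral does not depend on the path, since the torus is Lagrangian. For $f\in\calS(\re^n)$ we set
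\begin{equation}\label{transform}
\calW_fv(\zeta)=\int_{\re^n}\overline{f(y)}\,e^{iS(y)}\,W_gv\bigl(\hat x(y),\hat\xi(y)\bigr)\,dy .
\end{equation}

\begin{theorem}\label{th-main}
Let Assumption \ref{ass-V} hold, and fix $0<b<1/3$, $\varphi\in\calS(\re^n)\setminus\{0\}$ and $x_0\in\re^n$. Let $u\in C([0,T];\calS'(\re^n))$ solve \eqref{LS}. Then $(x_0,\xi_0)\notin WF(u(T))$ if and only if $(x_0,\xi_0)$ has a neighborhood $U$ such that, for every $L$,
\begin{equation}\label{criterion}
\sup_{(x,\xi)\in U}\bigl|\calW_{\varphi_R^{(0)}}u_0(\zeta(0))\bigr|=O(R^{-L})\qquad(R\to\infty).
\end{equation}
\end{theorem}

\begin{remark}
The criterion uses one window, the classical trajectory, its linearization and the classical action. No quantum corrections enter. The packets in \eqref{transform} are bent along the torus, and this is what allows an arbitrary degree. Assumption \ref{ass-V} is a real restriction when $n\ge2$. We do not treat non-integrable leading parts or radial potentials in dimension $n\ge3$.
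\end{remark}

\begin{corollary}\label{cor}
Let $V=\sum_{j=1}^nP_j(t,x_j)+q(t,x)$ with one dimensional blocks $P_j$ and $q$ as above. If $u\in C([0,T];\calS'(\re^n))$ solves \eqref{LS} and $u_0$ is a Dirac mass, then
\[
WF(u(T))=\re^n\times(\re^n\setminus\{0\}).
\]
\end{corollary}

We turn to potentials that are not polynomials. They will be independent of time, and we write $H=-\frac12\triangle+V$, $\tilde H=-\frac12\triangle+\tilde V$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{assumption}\label{ass-W}
Let $m>2$ be a real number. The potential has the form
\[
V(x)=v_1(x_1)+\dots+v_n(x_n)+W_0(x),
\]
where $W_0\in C_0^\infty(\re^n)$ and $v_i\in C^\infty(\re)$ are real. For $\pm x\ge1$ we have $v_i(x)=c_{i,\pm}|x|^m+r_i(x)$ with $c_{i,\pm}>0$ and $|r_i^{(l)}(x)|\le C_l|x|^{m'-l}$ for some $m'<m$ and all $l$.
\end{assumption}

\begin{theorem}\label{th-unstable}
Let $n\ge1$ and $T>0$, and let $V$ satisfy Assumption \ref{ass-W}.
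\begin{enumerate}
\item[(i)] Let $\tilde V=V+W$, where $W\in C_0^\infty(\re^n)$ is real and not identically zero. Then there is $u_0\in L^2(\re^n)$ such that $e^{-iTH}u_0\in C^\infty(\re^n)$, whereas $e^{-iT\tilde H}u_0$ is not of class $C^2$ on any nonempty open set.
\item[(ii)] Let $\tilde V$ be any real smooth function with
\begin{equation}\label{class}
\tilde V(x)\ge c|x|^m-C,\qquad|\partial^\alpha\tilde V(x)|\le C_\alpha\langle x\rangle^{\max(m-|\alpha|,0)}
\end{equation}
for some $c>0$ and all $\alpha$. If $\ssupp e^{-iTH}u_0=\ssupp e^{-iT\tilde H}u_0$ for all $u_0\in L^2(\re^n)$, then $\tilde V-V$ is a polynomial.
\end{enumerate}
\end{theorem}

\begin{remark}
Adding $W\in C_0^\infty$ to the free Hamiltonian or to the harmonic oscillator never changes the wave front set of a solution \cite{Nakamura1,MN,KI1}. Part (i) shows that this stability is lost for every exponent $m>2$, however small $W$ is. Hence no criterion that depends only on the behavior of the potential near infinity can be valid for a class that contains the potentials of Assumption \ref{ass-W}. The potential $\sum x_j^4$ is covered by both theorems.
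\end{remark}

The microlocal smoothing property of Schr\"odinger equations goes back to W.~Craig, T.~Kappeler and W.~Strauss \cite{CKS}. The wave front set of a solution was characterized by A.~Hassell and J.~Wunsch \cite{HW} and by S.~Nakamura \cite{Nakamura1,Nakamura2} along non-trapped geodesics, and by Kato and Ito \cite{KI1} for time dependent sub-quadratic potentials. Perturbed harmonic oscillators are studied in \cite{Doi,MN,KI2}. A recent survey of this literature is in the introduction of \cite{FI}. In all these works the potential grows at most quadratically.

For super-quadratic potentials, K.~Yajima \cite{Yajima} proved that the fundamental solution of a time independent equation on the line is nowhere $C^1$ as a function of $(t,x,y)$. K.~Kato, W.~Nakahashi and Y.~Tadano \cite{KNT} obtained a partial extension to radial potentials. Corollary \ref{cor} is a microlocal statement of this kind at a fixed time, for time dependent and coupled oscillators. M.~Cappiello, L.~Rodino and P.~Wahlberg \cite{CRW} studied anharmonic oscillators by means of anisotropic Gabor wave front sets and filters. These are global notions, which do not locate the singular support. We know of no earlier published characterization of $WF(u(T))$ for a super-quadratic potential, nor of a result like Theorem \ref{th-unstable}.

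Several ideas in the proofs are borrowed. Evolving a squeezed window along with the trajectory is the method of \cite{KI1}. The expansion around the linearized flow is that of G.~Hagedorn \cite{Hagedorn} and of M.~Combescure and D.~Robert \cite{CR}. Superpositions of Gaussian packets weighted by the action were used by A.~C\'ordoba and C.~Fefferman \cite{CF}. Long time semiclassics for integrable systems is studied in \cite{BR,SVT}; in the latter paper a spreading packet is described as a Lagrangian state. The second order expansion of eigenvalues in Section \ref{sec-unstable} is the usual starting point of the theory of wave packet revivals \cite{Robinett}.

\section{Preliminaries}
In this section we quantize the coordinates $\kappa_{t,\sigma}$ and characterize the wave front set by packets adapted to them. Assumption \ref{ass-V} is in force.

\begin{definition}
For $v\in\calS'(\re^n)$ and $\xi_0\ne0$, we write $(x_0,\xi_0)\notin WF(v)$ if, for some $\chi\in C_0^\infty(\re^n)$ with $\chi(x_0)\neq0$, the Fourier transform $\widehat{\chi v}$ decreases rapidly in a conic neighborhood of $\xi_0$.
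\end{definition}

A family $f_R$ is $O(R^{-a})$ in $\calS$ if $R^af_R$ is bounded in $\calS$. A family of operators $B_R$ is $O(R^{-a})$ on $\calS$ if $R^aB_R$ is equicontinuous on $\calS$. We use repeatedly the following standard fact. If $|\partial^\alpha c(Z)|\le C_\alpha R^{-a}\langle Z\rangle^M$ on $\re^{2n}$, with $M$ independent of $\alpha$, then $c^w$ is $O(R^{-a})$ on $\calS$. We denote by $C_b^\infty$ the space of functions bounded with all their derivatives. The pairing $\langle\cdot,\cdot\rangle$ is antilinear in the second entry.

We put
\[
\Op(c)=c^w(x/R,D/\lambda).
\]
Up to a dilation this is the semiclassical Weyl quantization with parameter $h$. The operator $H(t)=-\frac12\triangle+V(t,x)$ equals $h^{-1}N\Op(p)$. For $z\in\re^{2n}$, let $\calT_z$ be the Weyl translation with $\calT_z^{-1}\Op(c)\calT_z=\Op(c(\cdot+z))$.

We lift the angles to $\re^n$, fix $\zeta_*=(\theta_*,I_*)$ with $\kappa_{T,0}(\zeta_*)=(0,\xi_0)$, and fix a closed ball $\calD'\subset\calD$ centered at $I_*$. The parameter $\omega=(s,\sigma,\zeta)$ ranges over $[0,T]\times[0,\sigma_0]\times(\re^n\times\calD')$.

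\begin{lemma}\label{lem-frame}
There are $r>0$, symplectomorphisms $\Phi_\omega$ of $\re^{2n}$ and unitary operators $\calF_\omega$ on $L^2(\re^n)$, smooth in $\omega$, with the following properties uniformly in $\omega$ and $R$.
\begin{enumerate}
\item[(i)] $\Phi_\omega(z)=\kappa_{s,\sigma}(\zeta+z)$ for $|z|\le2r$. The derivatives of positive order of $\Phi_\omega^{\pm1}$ are bounded.
\item[(ii)] For a polynomial $c$,
\[
\calF_\omega^{\mp1}\Op(c)\calF_\omega^{\pm1}=\Op(c\circ\Phi_\omega^{\pm1}+h^2e)
\]
with $e$ bounded in $C_b^\infty$. In particular, each Schwartz seminorm of $\calF_\omega^{\pm1}f$ is bounded by a power of $R$ times a seminorm of $f$.
\item[(iii)] Along a smooth path $\omega(s)$ with $|\dot\omega|\le CN$,
\[
ih\,\calF^{-1}\partial_s\calF=\Op(q_s+Nh^2e_s).
\]
Here $e_s$ is bounded in $C_b^\infty$, and $q_s$ is a real Hamiltonian of the vector field $(d\Phi)^{-1}\partial_s\Phi$ with $|\partial^\alpha q_s(z)|\le C_\alpha N\langle z\rangle^2$.
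\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa_{s,\sigma}(\zeta+z)=\mathcal A(\nu(z))$, where $\mathcal A$ is affine symplectic, $\nu(0)=0$ and $d\nu(0)=1$. The maps $\tau^{-1}\nu(\tau z)$, $0\le\tau\le1$, form a symplectic isotopy near $0$ from the identity to $\nu$. Take its Hamiltonian vanishing at $0$ and multiply it by a fixed cutoff equal to $1$ near $0$. Call the result $w_\tau$, let $\nu_\tau$ be its flow, and put $\Phi_\omega=\mathcal A\circ\nu_1$. Everything is smooth in $\omega$ and periodic in the angles, so (i) follows by compactness.

Let $\hat\nu_\tau$ solve $ih\partial_\tau\hat\nu_\tau=\Op(w_\tau)\hat\nu_\tau$, $\hat\nu_0=1$. Let $\hat{\mathcal A}$ be the product of a Weyl translation and a metaplectic operator that quantizes $\mathcal A$. It can be chosen smooth in $\omega$, since the parameter set is simply connected. We put $\calF_\omega=\hat{\mathcal A}\hat\nu_1$.

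Conjugation by $\hat{\mathcal A}$ acts exactly on Weyl symbols. For $\hat\nu_\tau$ we use Egorov's theorem for compactly supported Hamiltonians \cite[Theorem 11.1]{Zworski}, whose remainder is of order $h^2$ in the Weyl quantization (see also \cite{BR}). It says that, if $|\partial^\alpha c|\le C_\alpha\langle z\rangle^M$, then $\hat\nu_\tau^{-1}\Op(c)\hat\nu_\tau=\Op(c\circ\nu_\tau+h^2e)$ with $e$ bounded in $C_b^\infty$. The same holds for the inverse. This gives (ii).

Finally, $ih\hat{\mathcal A}^{-1}\partial_s\hat{\mathcal A}=\Op(q^0_s)$, where $q_s^0$ is a real quadratic polynomial generating $(d\mathcal A)^{-1}\partial_s\mathcal A$. By Duhamel's formula,
\[
ih\,\calF^{-1}\partial_s\calF=\hat\nu_1^{-1}\Op(q^0_s)\hat\nu_1+\int_0^1\hat\nu_\tau^{-1}\Op(\partial_sw_\tau)\hat\nu_\tau\,d\tau .
\]
Egorov's theorem gives the formula in (iii) with
\[
q_s=q_s^0\circ\nu_1+\int_0^1(\partial_sw_\tau)\circ\nu_\tau\,d\tau .
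\]
This function generates $(d\Phi)^{-1}\partial_s\Phi$, because the $\tau$-derivative of $(d\nu_\tau)^{-1}\partial_s\nu_\tau$ is the Hamiltonian field of $(\partial_sw_\tau)\circ\nu_\tau$.
\end{proof}

From now on $\sigma=1/R$. Let $\Phi_*$ and $\calF_*$ correspond to $\omega=(T,\sigma,\zeta_*)$. For $z\in\re^{2n}$ and $\phi\in\calS$ we define $x_z$, $\xi_z$ and $\psi_z[\phi]$ by
\[
(x_z/R,\xi_z)=\Phi_*(z),\qquad\psi_z[\phi]=\calF_*\calT_z\phi_R .
\]
Fix $v\in\calS'$, $0<b<1/3$ and $\varphi\in\calS\setminus\{0\}$. For a bounded open set $U\subset\re^{2n}$ put
\[
m_R(U)=\sup\{|\langle v,\psi_z[\varphi]\rangle|:(x_z,\xi_z)\in U\}.
\]
By Lemma \ref{lem-frame} (ii), there is $C$ such that
\begin{equation}\label{apriori}
|\langle v,\psi_z[\varphi]\rangle|\le CR^C\langle z\rangle^C .
\end{equation}

\begin{proposition}\label{prop-WF}
\begin{enumerate}
\item[(a)] $(x_0,\xi_0)\notin WF(v)$ if and only if $m_R(U)=O(R^{-\infty})$ for some neighborhood $U$ of $(x_0,\xi_0)$.
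\item[(b)] If $U'\Subset U$, then
\[
|\langle v,\psi_z[\phi]\rangle|\le Cm_R(U)+O(R^{-\infty}),
\]
uniformly for $(x_z,\xi_z)\in U'$ and for $\phi$ in a bounded subset of $\calS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda_R(y,\eta)=(R^{-1-b}y,R^{b-k}\eta)$. Since $2b\le k-1$, we have $\|\Lambda_R\|\le R^{-1-b}$. The inversion formula for the wave packet transform \cite{Folland} gives, for $f\in\calS$,
\begin{equation}\label{inv}
f=(2\pi h)^{-n}\|\varphi\|^{-2}\int\langle f,\psi_{z'}[\varphi]\rangle\,\psi_{z'}[\varphi]\,dz' .
\end{equation}

For (b), take $f=\psi_z[\phi]$ and $z'=z+\Lambda_RZ$. Then $h^{-n}dz'=dZ$, and the coefficient in \eqref{inv} is $O(\langle Z\rangle^{-\infty})$ uniformly. For $|Z|\le R^{b/2}$ we have $|x_{z'}-x_z|+|\xi_{z'}-\xi_z|\le CR^{-b/2}$, so $(x_{z'},\xi_{z'})\in U$ for large $R$. The region $|Z|>R^{b/2}$ contributes $O(R^{-\infty})$ by \eqref{apriori}.

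For (a), we first localize the packets. Conjugate the components of $x-x_z$ and $D/\lambda-\xi_z$ by the unitary map $\phi\mapsto\psi_z[\phi]$. By Lemma \ref{lem-frame} (ii), the resulting Weyl symbols are components of $\Phi_*(z+\Lambda_RZ)-\Phi_*(z)+h^2e(z+\Lambda_RZ)$, multiplied by $R$ or by $1$. These operators are $O(R^{-b})$ on $\calS$. Hence, uniformly in $z\in\re^{2n}$,
\begin{equation}\label{loc}
\|(x-x_z)^\alpha(D/\lambda-\xi_z)^\beta\psi_z[\varphi]\|\le C_{\alpha\beta}R^{-b(|\alpha|+|\beta|)} .
\end{equation}

Suppose $(x_0,\xi_0)\notin WF(v)$. There are $\chi_1,\chi_2\in C_0^\infty$, equal to $1$ near $x_0$ and $\xi_0$ respectively, with $\|\chi_2(D/\lambda)\chi_1v\|=O(R^{-\infty})$. By \eqref{loc}, $(1-\chi_1\chi_2(D/\lambda))\psi_z[\varphi]$ is $O(R^{-\infty})$ in $\calS$ when $(x_z,\xi_z)$ is near $(x_0,\xi_0)$. Thus $m_R(U)=O(R^{-\infty})$ for small $U$.

Conversely, suppose $m_R(U)=O(R^{-\infty})$. Apply \eqref{inv} to $f=\chi(x)e^{i\lambda\xi\cdot x}$, where $\chi$ is supported close to $x_0$ and $\xi$ is close to $\xi_0$. The points with $(x_{z'},\xi_{z'})\in U$ contribute $O(R^{-\infty})$ to $\langle v,f\rangle$. At the other points $d=|x_{z'}-x_0|+|\xi_{z'}-\xi_0|$ is bounded below, and $\langle z'\rangle\le Cd$. There \eqref{loc} gives $\langle f,\psi_{z'}[\varphi]\rangle=O((R^bd)^{-\infty})$. With \eqref{apriori} we obtain $\langle v,f\rangle=O(R^{-\infty})$, uniformly for $\xi$ near $\xi_0$. Hence $(x_0,\xi_0)\notin WF(v)$.
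\end{proof}

\section{Proofs of Theorem \ref{th-main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th-main}]
We put $\delta=(1-3b)/2$. We take $U$ so small that $z_T=\zeta(T)-\zeta_*$ satisfies $|z_T|\le r$ for $(x,\xi)\in U$ and large $R$. All estimates below are uniform in $(x,\xi)\in U$ and $s\in[0,T]$. Set
\[
\omega(s)=(s,\sigma,\zeta(s)-z_T),\qquad\calF_s=\calF_{\omega(s)}\calT_{z_T},\qquad\Phi_s=\Phi_{\omega(s)}(\cdot+z_T).
\]
Then $|\dot\omega|\le CN$, and $\Phi_s(z)=\kappa_{s,\sigma}(\zeta(s)+z)$ for $|z|\le r$. Parts (ii) and (iii) of Lemma \ref{lem-frame} hold for $\calF_s$ and $\Phi_s$.

Let $M_s$ be the metaplectic operator $\phi\mapsto\phi_R^{(s)}$, and let $A_s$ be its symplectic matrix, so that $M_s^{-1}c^wM_s=(c\circ A_s)^w$. Since $Q_s$ is bounded, $\|A_s\|\le CR^b$. At the final time,
\[
\calF_TM_T\phi=\psi_{z_T}[\phi],\qquad(x_{z_T},\xi_{z_T})=(x,\xi).
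\]

In Step 1 we propagate the packets $\calF_sM_s\phi$. In Step 2 we identify $\calF_0M_0\phi$ with the packet in \eqref{transform}. Step 3 combines the two.

\medskip
(Step 1) By Lemma \ref{lem-frame},
\[
\calF_s^{-1}(i\partial_s-H(s))\calF_s=i\partial_s-h^{-1}\Op(K_s+Nh^2e_s),\qquad K_s=Np\circ\Phi_s-q_s .
\]
The function $K_s$ is the classical Hamiltonian in the moving coordinates $z$, and $|\partial^\alpha K_s|\le C_\alpha N\langle z\rangle^{2k}$. For $|z|\le r$ these coordinates are $z=\zeta-\zeta(s)$. Since a Hamiltonian on a ball is determined by its vector field up to a constant, Assumption \ref{ass-V} gives
\[
K_s(z)-K_s(0)=K(s,\zeta(s)+z)-K(s,\zeta(s))-\partial_\zeta K(s,\zeta(s))\cdot z\qquad(|z|\le r).
\]
We have $h^{-1}K=\lambda^2F+R^2G$. Therefore
\[
h^{-1}K_s(y/R,\eta/\lambda)=h^{-1}K_s(0)+Q_s(y,\eta)+\rho_s(y,\eta),
\]
where $Q_s$ is the form \eqref{Q} and $\rho_s$ vanishes to third order at the origin.

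In the region $|(y/R,\eta/\lambda)|\le r$, the derivatives of $\rho_s$ of order $j\ge3$ are $O(\lambda^{2-j}+R^{2-j})$. Here we use that $F$ does not depend on $\theta$. Those of $\rho_s\circ A_s$ are then $O(R^{2-j(1-b)})=O(R^{3b-1})$, and Taylor's formula controls the lower derivatives. If $A_sZ$ lies outside this region, then $|Z|\ge cR^{1-b}$, and all derivatives of $\rho_s\circ A_s$ are $O(\lambda^2\langle Z\rangle^{2k})$. There we can trade a fixed power of $R$ for a fixed power of $|Z|$. Altogether,
\[
|\partial^\alpha(\rho_s\circ A_s)(Z)|\le C_\alpha R^{3b-1}\langle Z\rangle^M
\]
with $M$ independent of $\alpha$. The term containing $e_s$ has the coefficient $Nh=R^{-2}$. With $\gamma(s)=h^{-1}\int_0^sK_{s'}(0)\,ds'$ we conclude that
\begin{equation}\label{conj}
(i\partial_s-H(s))\,e^{-i\gamma(s)}\calF_sM_s=e^{-i\gamma(s)}\calF_sM_s\,(i\partial_s-B_s),
\end{equation}
where $B_s$ is $O(R^{-\delta})$ on $\calS$.

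Let $\phi$ range over a bounded subset of $\calS$. Put $\phi^0=\phi$ and
\[
\phi^{j}(s)=-i\int_0^sB_{s'}\phi^{j-1}(s')\,ds',\qquad
\psi(s)=e^{-i\gamma(s)}\calF_sM_s\sum_{j<J}\phi^j(s).
\]
Then $\phi^j=O(R^{-j\delta})$ in $\calS$, and by \eqref{conj}
\[
(i\partial_s-H(s))\psi=-e^{-i\gamma(s)}\calF_sM_sB_s\phi^{J-1}(s).
\]
The distributions $u(s)$, $0\le s\le T$, are bounded by one Schwartz seminorm. Hence $\frac d{ds}\langle u(s),\psi(s)\rangle=O(R^{C-J\delta})$ with $C$ independent of $J$. Taking $J$ large, we find that for every $L$ there is $\phi'$ with $\phi'-\phi=O(R^{-\delta})$ in $\calS$ and
\begin{equation}\label{step1}
\langle u_0,\calF_0M_0\phi\rangle=e^{i\gamma(T)}\langle u(T),\psi_{z_T}[\phi']\rangle+O(R^{-L}).
\end{equation}

\medskip
(Step 2) Let $f=M_0\varphi$, and let $\hat x$, $\hat\xi$, $S$ correspond to $\zeta(0)$. Then $\calW_fu_0(\zeta(0))=\langle u_0,\Psi\rangle$, where
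\[
\Psi=\int f(y)g_y\,dy,\qquad g_y(x')=e^{-iS(y)}e^{i\hat\xi(y)\cdot x'}g(x'-\hat x(y)).
\]
We claim that
\begin{equation}\label{step2}
\Psi=c_R\,\calF_0M_0\phi,\qquad|c_R|\asymp N^{-n/2},\qquad\phi-\varphi=O(R^{-\delta})\ \text{in }\calS .
\end{equation}
For $\vartheta=y/R$ with $|\vartheta|<r$, define a profile $a$ by
\[
(\calF_0^{-1}g_y)(y')=a\bigl(\vartheta,\sqrt N(y'-y)\bigr).
\]
In the variable $Y=\sqrt N(y'-y)$, the operator $\Op(c)$ has the Weyl symbol $c((\vartheta,0)+\sqrt hZ)$. In the same way, $g_y$ is the Gaussian $e^{-|Y|^2/2}$ centered at $\Phi_0(\vartheta,0)$, up to a phase. We need three properties of $a$.

First, $a(\vartheta,\cdot)$ is bounded in $\calS$. Indeed, $Y_j$ and $D_{Y_j}$ are the quantizations of the components of $h^{-1/2}(z-(\vartheta,0))$. By Lemma \ref{lem-frame} (ii), conjugation by $\calF_0$ turns them into operators that act on the Gaussian with symbols
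\[
h^{-1/2}\bigl[\Phi_0^{-1}(\Phi_0(\vartheta,0)+\sqrt hZ)-(\vartheta,0)\bigr]+h^{3/2}e .
\]
These are $O(1)$ on $\calS$, so all $\|Y^\alpha D_Y^\beta a\|$ are bounded.

Second, all $\vartheta$-derivatives of $a$ are bounded in $\calS$. Write $\Phi_0(\vartheta,0)=(X(\vartheta),\Xi(\vartheta))$. Differentiating $g_y$ gives $\partial_{y_j}g_y=-i\lambda\Op(\ell_j)g_y$, where
\[
\ell_j(X',\Xi')=\partial_jX(\vartheta)\cdot(\Xi'-\Xi(\vartheta))-\partial_j\Xi(\vartheta)\cdot(X'-X(\vartheta)).
\]
The Hamiltonian field of $\ell_j$ is $\partial_{\vartheta_j}\Phi_0(\vartheta,0)$. Hence, for $z=(\theta',I')$, we have $\ell_j\circ\Phi_0(z)=I'_j+\tilde\ell_j(z)$, where $\tilde\ell_j$ vanishes to second order at $(\vartheta,0)$. The term $\lambda\Op(I_j')=D_{y'_j}$ accounts for the translation by $y$. What remains is
\[
\partial_{\vartheta_j}a=-i\bigl[h^{-1}\tilde\ell_j((\vartheta,0)+\sqrt hZ)+he\bigr]^wa .
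\]
The operator on the right and its $\vartheta$-derivatives are $O(1)$ on $\calS$, and the assertion follows by induction.

Third, $|\int a(0,Y)\,dY|$ is bounded below. Let $\mathcal M$ be a metaplectic operator of $d\Phi_0(0)$. The standard Gaussian is annihilated by $D_{Y_j}-iY_j$. Conjugating these operators by $\calF_0$, we get $\|(D_{Y_j}-iY_j)\mathcal Ma(0,\cdot)\|=O(\sqrt h)$. By the spectral gap of the harmonic oscillator and unitarity, $\mathcal Ma(0,\cdot)$ is within $O(\sqrt h)$ in $L^2$ of a unimodular multiple of $e^{-|Y|^2/2}$. So $a(0,\cdot)$ is close in $L^2$ to a Gaussian from a compact family. By the first property it is also close in $L^1$, and such Gaussians have integrals bounded away from zero.

Now take $\chi\in C_0^\infty(\{|\vartheta|<r\})$ equal to $1$ near $0$. Since $\|y^\alpha f\|\le C_\alpha R^{b|\alpha|}$, inserting $\chi(y/R)$ in the integral for $\Psi$ changes $\Psi$ by $O(R^{-\infty})$ in $\calS$. After this change,
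\[
\calF_0^{-1}\Psi=N^{-n/2}\,\tilde a^w(y/R,D/\sqrt N)f,\qquad
\tilde a(\vartheta,\eta)=\int e^{-iY\cdot\eta}(\chi a)(\vartheta-\tfrac12\sqrt hY,Y)\,dY .
\]
The symbol $\tilde a$ is bounded in $C_b^\infty$, and $|\tilde a(0,0)|$ is bounded below for large $R$. Since $\sqrt N\ge R^{1/2}$ and $\|A_0\|\le CR^b$, the operator
\[
M_0^{-1}\tilde a^w(y/R,D/\sqrt N)M_0-\tilde a(0,0)
\]
is $O(R^{b-1/2})$ on $\calS$. As $1/2-b\ge\delta$, this proves \eqref{step2} with $c_R=N^{-n/2}\tilde a(0,0)$.

\medskip
(Step 3) Put $v=u(T)$. By \eqref{step1} and \eqref{step2}, for every $L$ there is a family $\phi''$, bounded in $\calS$, such that
\begin{equation}\label{key}
c_R'\,\calW_{\varphi_R^{(0)}}u_0(\zeta(0))=\langle v,\psi_{z_T}[\varphi]\rangle+R^{-\delta}\langle v,\psi_{z_T}[\phi'']\rangle+O(R^{-L}),
\end{equation}
with $|c_R'|\asymp N^{n/2}$. If $(x_0,\xi_0)\notin WF(v)$, then \eqref{criterion} follows from \eqref{key} and Proposition \ref{prop-WF}.

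Conversely, assume \eqref{criterion}. For open sets $U'\Subset U''\subset U$, Proposition \ref{prop-WF} (b) and \eqref{key} give
\[
m_R(U')\le CR^{-\delta}m_R(U'')+O(R^{-L}).
\]
Fix a neighborhood $U_0\Subset U$ of $(x_0,\xi_0)$ and apply this along a chain $U_0\Subset U_1\Subset\dots\Subset U_J=U$. By \eqref{apriori} we obtain $m_R(U_0)=O(R^{C-J\delta}+R^{-L})$, with $C$ independent of $J$ and $L$. So $m_R(U_0)=O(R^{-\infty})$, and Proposition \ref{prop-WF} (a) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_0=\delta_w$. Since the wave front set is closed, it suffices to treat points $(x_0,\xi_0)$ for which all components of $\xi_0$ are nonzero. We use the coordinates of Appendix \ref{app}. At $\sigma=0$ the angle $\theta_j$ vanishes on $\{X_j=0,\ \Xi_j>0\}$, and homogeneity gives
\[
F(s,0,I)=\sum_jc_j(s)I_j^{2k/(k+1)},\qquad c_j(s)>0 .
\]

We first find trajectories from $w$ to $x_0$. Let $I^\xi$ be the action of $\kappa_{T,0}^{-1}(0,\xi)$, and put
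\[
\Theta(\xi)=\int_0^T\partial_IF(s,0,I^\xi)\,ds .
\]
Since $k>1$, $\Theta$ is a local diffeomorphism at $\xi_0$. For $x=x_0$, Hamilton's equations give $\theta(0)/N\to-\Theta(\xi)$ uniformly near $\xi_0$. The matrix $E=\partial_\theta X$ is invertible at $\theta=0$, $\sigma=0$. So at time $0$ the equation $X=\sigma w$ has a continuous solution $\theta=\vartheta_\sigma(I)=O(\sigma)$. Choose $\nu_R\in\mathbb Z^n$ with $2\pi\nu_R/N\to-\Theta(\xi_0)$. The maps
\[
\xi\mapsto N^{-1}\bigl(\theta(0)-\vartheta_\sigma(I(0))-2\pi\nu_R\bigr)
\]
converge uniformly to $\Theta(\xi_0)-\Theta(\xi)$. By Brouwer's degree they have zeros $\xi_R\to\xi_0$. For $(x,\xi)=(x_0,\xi_R)$ we therefore have $\hat x(0)=w$.

Take $\varphi(y)=e^{-|y|^2/2}$. Then $f=\varphi_R^{(0)}$ is a Gaussian $f(0)e^{iy\cdot\Gamma y/2}$. From $\|yf\|+\|Df\|\le CR^b$ we get
\[
|\Gamma|\le CR^{2b},\qquad\operatorname{Im}\Gamma\ge cR^{-2b},\qquad|f(0)|\ge cR^{-nb/2}.
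\]
Up to a constant phase,
\[
\calW_f\delta_w(\zeta(0))=\int\overline{f(y)}\exp\Bigl(i\int_0^y(\hat x-w)\cdot d\hat\xi-\frac N2|\hat x(y)-w|^2\Bigr)dy .
\]
For a small $\varepsilon>0$, the region $|y|\ge\varepsilon R$ contributes $O(R^{-\infty})$, and $|\hat x(y)-w|\ge c|y|$ on its complement. Substitute $y=Y/\sqrt N$. We have $R^{2b}/N\to0$, and $\partial_\theta\Xi=0$ at $\theta=0$, $\sigma=0$, because the force vanishes at $X=0$. Dominated convergence gives
\[
\frac{N^{n/2}}{|f(0)|}\,|\calW_f\delta_w(\zeta(0))|\to\int e^{-|EY|^2/2}dY>0,
\]
with $E$ evaluated at $I=I^{\xi_0}$. So \eqref{criterion} fails in every neighborhood of $(x_0,\xi_0)$.
\end{proof}

\section{Proof of Theorem \ref{th-unstable}}\label{sec-unstable}
The proof rests on one observation. For suitable high momenta a wave packet is back at its starting point at time $T$, and has spread as a free packet would in the shorter time
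\[
\tau=\frac{m-2}{m}\,T .
\]
This time is nonzero precisely because $m\ne2$. The section is independent of the previous two.

\begin{lemma}\label{lem-rev}
Let $n=1$ and let $v$ be one of the functions $v_i$ in Assumption \ref{ass-W}. Put $H_v=-\frac12\partial_x^2+v$. There is a sequence $\Sigma_v$ of positive numbers tending to infinity, with ratios of consecutive terms tending to $1$, such that
\[
e^{-iT\mu^2/2}\,e^{-i\mu x}e^{iTH_v}e^{i\mu x}\to e^{i\tau D^2/2}\qquad(\mu\to\infty,\ \mu\in\Sigma_v)
\]
strongly in $L^2(\re)$. Moreover, for $\varphi\in L^2(\re)$ and $\rho>0$,
\begin{equation}\label{kato}
\int_0^T\|e^{isH_v}(e^{i\mu x}\varphi)\|^2_{L^2(-\rho,\rho)}\,ds\to0\qquad(\mu\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_0<E_1<\cdots$ be the eigenvalues of $H_v$, let $e_j$ be real normalized eigenfunctions, and put $\mu_j=\sqrt{2E_j}$ for large $j$. Put
\[
\mathcal I(E)=\frac1\pi\int\sqrt{2(E-v(x))_+}\,dx .
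\]
We use the classical Liouville--Green--Langer asymptotics
\begin{gather}
\mathcal I(E_j)=j+\tfrac12+O(1/j),\label{BS}\\
e_j(x)=\Bigl(\frac{2}{\pi\mu_j\mathcal I'(E_j)}\Bigr)^{1/2}\bigl(\cos(\mu_jx+\alpha_j)+o(1)\bigr),\label{WKB}
\end{gather}
the latter locally uniformly in $x$, with real $\alpha_j$. They are obtained by matching at $x=0$ the uniform Airy approximations of the two decaying solutions, whose relative error is $O(E^{-1/2-1/m})$. See \cite[Chapter VII]{Titchmarsh} and \cite[Chapters 11 and 13]{Olver}, and also \cite[Section 3]{KNT} for this error bound.

Under the scaling $x=E^{1/m}X$, the function $v/E$ converges to $c_\pm|X|^m$ locally uniformly, and with all derivatives near the turning points. Hence the inverse function $\mathcal E$ of $\mathcal I$ satisfies
\[
\mathcal E(I)\sim cI^\gamma,\qquad\gamma=\frac{2m}{m+2}\in(1,2),
\]
and this relation may be differentiated twice. Put $\omega_j=\mathcal E'(j+\frac12)$ and $d_j=\omega_j/\mu_j$. Then $\omega_j\to\infty$, $d_j\asymp j^{\gamma/2-1}$, and
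\[
\frac{\mathcal E''(j+\frac12)}{d_j^2}\to\frac{2(\gamma-1)}{\gamma}=\frac{m-2}m .
\]
Since $\gamma<2$, \eqref{BS} gives $E_j=\mathcal E(j+\frac12)+o(1)$.

For a large integer $\nu$, let $J$ be the least index with $T\omega_J\ge2\pi\nu$. Let $\Sigma_v$ consist of the numbers $\mu=\mu_J$. They are asymptotic to a constant times a power of $\nu$. With $d=d_J$ we have $T\omega_J=2\pi\nu+O(d^2)$. For fixed $A$, Taylor's formula gives, uniformly for $|l|d\le A$,
\[
\mu_{J+l}=\mu+ld+o(1),\qquad T(E_{J+l}-E_J)=2\pi\nu l+\tfrac12\tau(ld)^2+o(1).
\]
Let $\varphi,\phi\in C_0^\infty(\re)$. By \eqref{WKB}, in the same range of $l$,
\[
\langle e^{i\mu x}\varphi,e_{J+l}\rangle\,\overline{\langle e^{i\mu x}\phi,e_{J+l}\rangle}=\frac d{2\pi}\bigl(\hat\varphi(ld)\overline{\hat\phi(ld)}+o(1)\bigr).
\]
Thus the terms with $|l|d\le A$ in the eigenfunction expansion of
\[
e^{-iT\mu^2/2}\langle e^{iTH_v}e^{i\mu x}\varphi,e^{i\mu x}\phi\rangle
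\]
form a Riemann sum converging to $\frac1{2\pi}\int_{-A}^Ae^{i\tau\eta^2/2}\hat\varphi\,\overline{\hat\phi}\,d\eta$. The other terms are small for large $A$. Indeed, by Parseval's identity, the squared norm of the corresponding part of $e^{i\mu x}\varphi$ tends to $\frac1{2\pi}\int_{|\eta|>A}|\hat\varphi|^2d\eta$. This proves weak convergence. The operators and their limit are unitary, so the convergence is strong.

The gaps $E_{j+1}-E_j$ are bounded below. By Ingham's inequality $\int_0^T|\sum a_je^{isE_j}|^2ds\le C\sum|a_j|^2$ \cite{Ingham}, the integral in \eqref{kato} is at most
\[
C\sum_j|\langle e^{i\mu x}\varphi,e_j\rangle|^2\,\|e_j\|^2_{L^2(-\rho,\rho)} .
\]
This tends to $0$, because $e^{i\mu x}\varphi\to0$ weakly and $\|e_j\|_{L^2(-\rho,\rho)}\to0$ by \eqref{WKB}.
\end{proof}

We return to $\re^n$. Let $\mu\in\Sigma_{v_1}\times\dots\times\Sigma_{v_n}$, with all components tending to infinity. The direction $\mu/|\mu|$ can be made to converge to any unit vector with positive components. We write $\varphi_\mu=e^{i\mu\cdot x}\varphi$. Then
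\begin{equation}\label{rev}
e^{-iT|\mu|^2/2}e^{-i\mu\cdot x}e^{iTH}\varphi_\mu\to\calU\varphi,\qquad\calU=e^{-i\tau\triangle/2},
\end{equation}
in $L^2$ for all $\varphi\in L^2$. It suffices to check this for tensor products. For $W_0=0$ it follows from Lemma \ref{lem-rev}. By Duhamel's formula, adding $W_0$ changes the left side by at most $\int_0^T\|W_0e^{is(H-W_0)}\varphi_\mu\|\,ds$. This tends to $0$ by \eqref{kato} applied to the first factor.

For a bounded function $w$ and $\varphi,\phi\in C_0^\infty$, the explicit kernel of $\calU$ gives
\begin{equation}\label{kernel}
\langle w\,\calU\varphi,\calU\phi\rangle=(2\pi\tau)^{-n}\iint\hat w\Bigl(\frac{y'-y}\tau\Bigr)e^{i(|y'|^2-|y|^2)/2\tau}\varphi(y)\overline{\phi(y')}\,dy\,dy'
\end{equation}
in the sense of distributions.

\begin{proof}[Proof of Theorem \ref{th-unstable} (i)]
Put $\Omega=e^{-iT\tilde H}e^{iTH}$, and let $\mathcal X$ be the Fr\'echet space $L^2\cap C^\infty$. For an open ball $B$ and $M>0$, the set
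\[
\mathcal X_{B,M}=\{f\in\mathcal X:\|\Omega f\|_{H^2(B)}\le M\}
\]
is closed, convex and symmetric. We claim that it has empty interior. Granting this, Baire's theorem gives $f\in\mathcal X$ with $\Omega f\notin H^2(B)$ for every ball with rational center and radius. Then $u_0=e^{iTH}f$ has the required properties.

If the claim fails, $\mathcal X_{B,M}$ is a neighborhood of $0$. Hence there is $\rho$ such that
\begin{equation}\label{baire}
\|\Omega f\|_{H^2(B)}\le C\|f\|\qquad\text{for }f\in C_0^\infty(\{|x|>\rho\}).
\end{equation}
Let $\varphi\in C_0^\infty(\{|x|>\rho\})$, $\phi\in C_0^\infty(B)$ and $E=|\mu|^2/2$. Since $\tilde H-H=W$, we have
\[
\langle We^{iTH}\varphi_\mu,e^{iT\tilde H}\phi_\mu\rangle=\langle\Omega\varphi_\mu,(\tilde H-E)\phi_\mu\rangle-\langle\Omega(H-E)\varphi_\mu,\phi_\mu\rangle .
\]
The functions $(H-E)\varphi_\mu$ and $(\tilde H-E)\phi_\mu$ are $e^{i\mu\cdot x}$ times functions that are $O(|\mu|)$ in $C_0^\infty$, supported in $\supp\varphi$ and $\supp\phi$ respectively. By \eqref{baire} and two integrations by parts, the right side is $O(|\mu|^{-1})$.

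Both $V$ and $\tilde V$ satisfy Assumption \ref{ass-W} with the same $v_i$. So by \eqref{rev} the left side tends to $\langle W\calU\varphi,\calU\phi\rangle$, which must therefore vanish. By \eqref{kernel}, $\hat W((y'-y)/\tau)=0$ for $y'\in B$ and $|y|>\rho$. As $\hat W$ is entire, $W=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-unstable} (ii)]
Put $W=\tilde V-V$. Both potentials satisfy \eqref{class}. With $\Lambda^2=|\xi|^2+\langle x\rangle^m$, the operators $H$ and $\tilde H$ are elliptic in the Weyl--H\"ormander class $S(\Lambda^2,dx^2+\Lambda^{-2}d\xi^2)$ \cite[Section 18.5]{Hormander}. The parametrix gives, for even $j$ and $|\alpha|\le j$,
\begin{equation}\label{elliptic}
\|\langle x\rangle^{(j-|\alpha|)m/2}D^\alpha f\|\le C(\|H^{j/2}f\|+\|f\|),
\end{equation}
and the same for $\tilde H$. In particular the two operators have the same domain $D(H)$, and $e^{iTH}$ preserves $\calS$.

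\medskip
(Step 1) Let $f\in D(H)$ and $f_0=e^{iTH}f$. We apply the hypothesis first to $\tilde Hf_0$ and then to $f_0$:
\[
\ssupp e^{-iTH}\tilde Hf_0=\ssupp\tilde He^{-iT\tilde H}f_0\subset\ssupp e^{-iT\tilde H}f_0=\ssupp f .
\]
Also $e^{-iTH}Hf_0=Hf$. So $A=e^{-iTH}We^{iTH}$ satisfies $\ssupp Af\subset\ssupp f$.

Let $\varphi,\phi\in C_0^\infty$ have disjoint supports. By the closed graph theorem, $A$ maps $\{f\in D(H):\supp f\subset\supp\varphi\}$ continuously into $C^\infty(\re^n\setminus\supp\varphi)$. Integration by parts gives $\langle AH^l\varphi_\mu,H^{l'}\phi_\mu\rangle=O(|\mu|^{-\infty})$ for all $l,l'$. Put $W^{[0]}=W$ and $W^{[j+1]}=[H,W^{[j]}]$. Expanding the commutators, we obtain
\begin{equation}\label{small}
\langle W^{[j]}e^{iTH}\varphi_\mu,e^{iTH}\phi_\mu\rangle=O(|\mu|^{-\infty}).
\end{equation}

\medskip
(Step 2) Fix an even $j\ge m$. By induction, $W^{[j]}$ is a linear combination of terms
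\[
(\partial^{\beta_0}W)(\partial^{\beta_1}V)\cdots(\partial^{\beta_l}V)D^\alpha,\qquad|\alpha|+2l\le j,\quad|\alpha|+2l+\sum_i|\beta_i|=2j .
\]
In each term $\sum|\beta_i|\ge j\ge m$. So by \eqref{class} its coefficient is $O(\langle x\rangle^{lm})$, and $lm\le(j-|\alpha|)m/2$. By \eqref{elliptic},
\begin{equation}\label{Wj}
\|W^{[j]}f\|\le C\bigl(\|f\|^{1/2}\|H^jf\|^{1/2}+\|f\|\bigr).
\end{equation}

Let $\mu/|\mu|\to e$, and put $w=(e\cdot D)^jW$. This is a bounded function. For $\varphi'\in C_0^\infty$, the principal symbol of $W^{[j]}$ shows that
\[
|\mu|^{-j}e^{-i\mu\cdot x}W^{[j]}\varphi'_\mu\to w\varphi'\quad\text{in }L^2 .
\]
Given $0<\varepsilon<1$, choose $\varphi'$ with $\|\varphi'-\calU\varphi\|\le\varepsilon$, and put
\[
f=e^{-iT|\mu|^2/2}e^{iTH}\varphi_\mu-\varphi'_\mu .
\]
By \eqref{rev}, $\limsup\|f\|\le\varepsilon$. Moreover $\limsup|\mu|^{-2j}\|H^jf\|\le2^{-j}(\|\varphi\|+\|\varphi'\|)$. Hence \eqref{Wj} gives $\limsup|\mu|^{-j}\|W^{[j]}f\|\le C\sqrt\varepsilon$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we find that $|\mu|^{-j}$ times the left side of \eqref{small} tends to $\langle w\,\calU\varphi,\calU\phi\rangle$.

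This limit therefore vanishes whenever $\varphi$ and $\phi$ have disjoint supports. By \eqref{kernel}, $\supp\hat w\subset\{0\}$. So $w$ is a bounded polynomial, that is, a constant. Thus $(e\cdot D)^{j+1}W=0$ for all unit vectors $e$ with positive components. All derivatives of $W$ of order $j+1$ then vanish, and $W$ is a polynomial.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-ex}}\label{app}
The term $q$ contributes $N^{-1}\sigma^2q(t,X/\sigma)$ to $Np$. Since $\sigma^2q(t,X/\sigma)$ is smooth up to $\sigma=0$, it can be included in $G$. So we may assume $q=0$. In case (b), $p$ is then independent of $(t,\sigma)$, and the assertion is the Liouville--Arnold theorem \cite{Arnold}. In case (a) we can take products, so it suffices to treat one block. We first construct action-angle coordinates $\kappa^0_{t,\sigma}$ for frozen $(t,\sigma)$.

For a block on $\re$, we have $p=\frac12\Xi^2+c(t)X^{2k}$ at $\sigma=0$, with $c(t)>0$. Its positive level sets are regular closed curves, and the action $I_1=\frac1{2\pi}\oint\Xi\,dX$ takes every positive value. On a compact interval of actions these curves persist for small $\sigma$. We measure the angle from the point with $X=0$, $\Xi>0$.

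For a block on $\re^2$, the angular momentum $I_2=X_1\Xi_2-X_2\Xi_1$ commutes with $p$. At $\sigma=0$, the set $\{p=E,\ I_2=0\}$ is compact and connected for $E>0$. On it $X$ and $\Xi$ lie on one line and do not both vanish. The Hamiltonian field of $p$ is parallel to this line and that of $I_2$ is perpendicular to it, so they are independent. Hence the set is a regular torus, and so are the nearby level sets for small $I_2$ and $\sigma$. The rotations act freely, so their orbit is part of a basis of cycles. Let $I_1$ be the action of the complementary cycle, oriented so that $I_1>0$ at $I_2=\sigma=0$. By homogeneity, $I_1$ takes every positive value on these tori for each $t$. The Liouville--Arnold construction gives angles that are smooth in $(t,\sigma)$, and rotations become translations in $\theta_2$.

In both cases $p\circ\kappa^0=F^0(t,\sigma,I)$ with $\partial_{I_1}F^0\neq0$, on a domain of actions independent of $(t,\sigma)$. The periods of $\Xi\cdot dX$ over the tori are $2\pi I_j$, independently of $t$. Hence the symplectic vector field $(d\kappa^0)^{-1}\partial_t\kappa^0$ has a single valued Hamiltonian. The equations of motion in the new coordinates therefore have the Hamiltonian $NF^0+B$, with $B(t,\sigma,\theta,I)$ smooth. For a block on $\re^2$, $B$ does not depend on $\theta_2$, by rotation invariance.

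It remains to average once. Let $\bar B$ be the mean of $B$ over $\theta_1$, and let $\chi$ be the solution with mean zero of
\[
\partial_{I_1}F^0\,\partial_{\theta_1}\chi=B-\bar B .
\]
Put $\epsilon=N^{-1}=\sigma^{k-1}$. After shrinking the domain of actions, let $\kappa$ be the composition of $\kappa^0$ with the time $\epsilon$ map of the Hamiltonian flow of $\chi$. Along this flow $F^0$ has derivative $-(B-\bar B)$. By Taylor's formula,
\[
\epsilon^{-1}F^0+B\quad\text{becomes}\quad\epsilon^{-1}F^0+\bar B+\epsilon G_1
\]
with $G_1$ smooth. The dependence of $\chi$ on $t$ adds one more term of the form $\epsilon G_2$. So Assumption \ref{ass-V} holds with $F=F^0+\sigma^{k-1}\bar B$ and $G=G_1+G_2$. At $\sigma=0$ we have $\kappa=\kappa^0$ and $F=F^0$. \qed

\end{document}
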